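# Highest Transition Temperature of Density Fluctuation Mediated Superconductivity in Cubic and Tetragonal Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the highest Eliashberg $T_c$ for anisotropic pairing by overdamped, non-conserved density fluctuations when the Fermi surface, the incipient ordering wavevector and the pair symmetry are all varied at fixed density of states. The solution is exact at every coupling and correlation length. The optimum is given by a two-valley problem on the square lattice and a three-valley problem on the cubic lattice, and the cubic value is at most $\sqrt{2/3}$ of the square-lattice value. In a layered metal the optimum rises strictly as the interaction becomes more two-dimensional. In each case it is approached by a $d_{x^2-y^2}$ state near a zone-centre instability. For a fixed Fermi surface, by contrast, the monotonic rise fails at every coupling sufficiently close to such an instability. The same upper bounds hold for magnetic pairing.

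## I. Introduction

Density fluctuations peaked at small wavevectors can bind electrons into d-wave pairs, a mechanism proposed for the cuprates [1] and for cerium compounds near a valence transition [2]. Monthoux and Lonzarich [3] asked which conditions favour it. They solved the Eliashberg equations numerically for one family of bands at one filling and for a few ordering wavevectors $\mathbf q_0$. They found that $T_c$ mostly grows on passing from a cubic to a quasi-2D structure, and that it is largest for $d_{x^2-y^2}$ pairing at small $\mathbf q_0$. Similar trends with dimension were computed for magnetic pairing [4,5].

These trends have exceptions. In Ref. [3] the cubic lattice wins at strong coupling for small $\mathbf q_0$, and the best anisotropy can be intermediate. The difficulty is that the same fluctuations both form and break anisotropic pairs, so that $T_c$ saturates with coupling [6]. The band also matters: Fermi pockets that avoid the gap nodes can raise $T_c$ considerably [7], and symmetry-related pockets in a cubic crystal can give unconventional pairing from ordinary interactions [8]. Calculations for chosen bands therefore cannot show which lattice is intrinsically better.

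Sharp bounds on $T_c$ have recently been proved for isotropic phonon pairing [9,10], and bounds exist for the momentum-independent $\gamma$-model [9,11]. The sharp phonon bound rests on a comparison principle that goes back to Bergmann and Rainer [12] and was proved by Kondratev and by Rens [10]. These works involve no Fermi-surface geometry and no sign change of the gap.

Here we solve the optimisation over all Fermi surfaces for sign-changing states at arbitrary coupling. The three conclusions of Ref. [3], on dimension, wavevector and symmetry, then become theorems about the best attainable $T_c$. We borrow the expansion in frequency transfers from Refs. [10,12]. Those arguments use the fact that the leading eigenvector decreases with frequency. We show that for overdamped fluctuations it is also convex, which permits a comparison point by point on the Fermi surface.

## II. Model

The quasiparticles couple with strength $g$ to density fluctuations with propagator

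$$\chi(\mathbf q,i\nu)=\Big\langle\frac{\chi_0\kappa_0^2}{\kappa^2+\Delta(\mathbf q-\mathbf q_0)+|\nu|/T_{DF}}\Big\rangle_{\mathbf q_0},\tag{1}$$

$$\Delta(\mathbf q)=2(1-\cos q_x)+2(1-\cos q_y)+2\alpha(1-\cos q_z).$$

The average runs over the vectors related to $\mathbf q_0$ by the point group. Here $\kappa>0$ is the inverse correlation length and $0\le\alpha\le1$. This is the non-conserved version of the model of Ref. [3], with $\alpha=\alpha_d$ and no frequency cutoff.

We take $T_{DF}$ to be small compared with the Fermi energy, the regime in which Ref. [3] expects mean-field theory to be most accurate. Momenta are then confined to the Fermi surface. The band enters only through the density of states per spin $N_F$ and the normalised measure $d\mu\propto dS/|v_F|$. We allow any $\mu$ that has the symmetry of the lattice. Put

$$\lambda=g^2\chi_0\kappa_0^2N_F,\qquad x=2\pi T/T_{DF},\qquad u_j(\mathbf q)=\chi(\mathbf q,2\pi ijT)/\chi_0\kappa_0^2 .$$

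Let $h_n(\mathbf k)$, $n\ge0$, be the even-frequency gap function divided by $\omega_n$. The linearised Eliashberg equations are

$$\Big[2n+1+\lambda\sum_{|j|\le n}\int d\mu'\,u_j(\mathbf k-\mathbf k')\Big]h_n(\mathbf k)=\lambda\sum_{l\ge0}\int d\mu'\,[u_{n-l}+u_{n+l+1}](\mathbf k-\mathbf k')\,h_l(\mathbf k').\tag{2}$$

Let $Q[h]$ be the quadratic form of the left side minus the right side, and let $\|h\|^2=\sum_n\int d\mu\,h_n^2$. Then $T_c$ is the supremum of the temperatures at which $Q[h]<0$ for some $h$ of the given symmetry with finitely many non-zero frequency components. This is the usual condition that the leading gap eigenvalue exceed one.

We call a state *anisotropic* if it belongs to a non-trivial irreducible representation of the point group. The on-site Coulomb repulsion drops out for such states. All comparisons are made at fixed $\lambda$ and $T_{DF}$.

The results are expressed through a problem with no momentum variable. For $p\ge2$ define

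$$U(y)=\frac1{\sqrt{(\kappa^2+y)(\kappa^2+4\alpha+y)}},\qquad b_j=U(8+|j|x),\qquad w_j=\frac{U(|j|x)-U(8+|j|x)}p,\tag{3}$$

$$(L\psi)_n=\Big[2n+1+\lambda\sum_{|j|\le n}(b_j+w_j)\Big]\psi_n-\lambda\sum_{l\ge0}(w_{n-l}+w_{n+l+1})\psi_l .\tag{4}$$

For integer $p$ this describes $p$ equal valleys, mutually separated by $\Delta=8$, whose gaps sum to zero. We write $T_p(\kappa,\alpha)$ for the supremum of the temperatures at which $L$ has a negative eigenvalue. It is positive and finite.

## III. Relation Between Density and Magnetic Pairing

For spin fluctuations with the same propagator, the right side of Eq. (2) is multiplied by $-1$ for singlet pairs and by $1/3$ for triplet pairs [5]. Our upper bounds use only the magnitude of the pairing kernel, so they hold in both cases.

For valleys at $(\pi,0)$ and $(0,\pi)$, moving $\mathbf q_0$ from zero to $(\pi,\pi,0)$ exchanges intravalley and intervalley scattering. This cancels the singlet sign. The tetragonal optima below are therefore exactly the same for density and magnetic pairing.

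## IV. Results

All statements hold for every $\lambda>0$. They are proved in the Appendix.

### A. Quasi 2D: square lattice and layered metals

We call a tetragonal metal *layered* if $\mu$ gives equal weight to every $k_z$. This includes every band without interlayer hopping. The square lattice is the case $\alpha=0$.

**Result 1.** *Take the supremum over all layered Fermi surfaces, all $\mathbf q_0$ and all non-trivial representations of the in-plane group $C_{4v}$. Then*

$$\sup T_c=T_2(\kappa,\alpha).\tag{5}$$

*It is approached with $\mathbf q_0=0$ in the $d_{x^2-y^2}$ state. The $p_{x,y}$, $d_{xy}$ and $g_{xy(x^2-y^2)}$ states all have $T_c\le2^{-1/4}\,T_2(\kappa,\alpha)$.*

### B. 3D: cubic and general tetragonal bands

**Result 2.** *On the cubic lattice ($\alpha=1$), the supremum over all Fermi surfaces, all $\mathbf q_0$ and all anisotropic states is*

$$\sup T_c=T_3(\kappa,0)\le\sqrt{2/3}\;T_2(\kappa,0).\tag{6}$$

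*If only tetragonal symmetry is required, the supremum is $T_2(\kappa,0)$ for every $\alpha$. Both are approached with $\mathbf q_0=0$ in the $d_{x^2-y^2}$ state.*

Thus no cubic band comes within 18% of the best square-lattice band. At weak coupling the difference is much larger, since the BCS limit of Eq. (4) is $\ln(T_{DF}/T_p)\simeq p/\{\lambda[U(0)-U(8)]\}$.

If $\lambda$ and $\kappa$ are also varied, the overall optimum is finite:

$$0.57\,T_{DF}<\sup_{\lambda,\kappa}T_2(\kappa,0)\le\frac{8}{3\pi}T_{DF}<0.85\,T_{DF}.\tag{7}$$

### C. Crossover from 3D to quasi-2D

**Result 3.** *For every $p\ge2$, $T_p(\kappa,\alpha)$ is strictly decreasing in $\alpha$ and in $\kappa$.*

The optimum (5) therefore rises monotonically as the interaction becomes more anisotropic, and also as the instability is approached. A fixed band behaves differently.

**Result 4.** *Fix a band without interlayer hopping and an anisotropic symmetry, and consider gaps independent of $k_z$.*

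*(a) For every $\mathbf q_0$,*

$$T_c(\kappa,\alpha)\le\sup\{T_c(\kappa',0):\ \kappa^2\le\kappa'^2\le\kappa^2+4\alpha\}.$$

*(b) Suppose that $\mathbf q_0=0$ and that the in-plane Fermi surface is one smooth closed curve with non-zero velocity. Then there is an $\epsilon_0>0$ such that*

$$T_c(\kappa,\alpha)>T_c(\kappa,0)\qquad\text{whenever }\alpha>0\text{ and }\kappa^2+\alpha<\epsilon_0^2 .$$

By (a), interlayer correlations never raise the top of the dome $T_c(\kappa)$. By (b), they do raise $T_c$ at fixed small $\kappa$, so the monotonic trend cannot hold band by band.

## V. Discussion

### A. Role of the number of valleys

In real space the $\mathbf q_0=0$ interaction is attractive on every site. To exploit it fully, an anisotropic state needs small momentum transfers between regions of equal gap sign and large transfers between regions of opposite sign. Two valleys at $(\pi,0)$ and $(0,\pi)$ achieve both.

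Cubic symmetry forces a third valley, so each holds a third of the states instead of a half. Result 2 shows that no other cubic Fermi surface or pair symmetry recovers this loss. Lowering the symmetry to tetragonal does recover it, even if the fluctuations remain three-dimensional.

### B. Role of the anisotropy of the interaction

Ref. [3] attributes the benefit of anisotropy mainly to the larger phase space of soft fluctuations. This is a separate effect, which requires the electronic states to be spread along $k_z$. Result 3 shows that for the optimal layered band it always outweighs the added pair breaking.

On a connected Fermi surface the gap must vary from point to point, so thermal fluctuations break pairs even at small momentum transfer [6]. Related suppressions are known near ferromagnetic critical points [13]. Interlayer correlations reduce this pair breaking by at least a constant times $\alpha/\sqrt{\kappa^2+\alpha}$, while they reduce pairing only by $O(\alpha)$. This is the origin of Result 4(b). It also offers a plausible explanation of the maxima at intermediate anisotropy in Refs. [3,5], although those were computed with different dynamics.

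## VI. Outlook

Within this model, the best anisotropic superconductor is a tetragonal metal with small pockets at $(\pi,0)$ and $(0,\pi)$, close to either a zone-centre density instability or a $(\pi,\pi)$ magnetic one.

The results have a definite scope. They concern Eq. (2), with $\chi$ specified independently of the band, and they omit vertex corrections and phase fluctuations. The optima are limits of shrinking pockets whose Fermi energy is still large compared with $T_{DF}$. Extended s-wave states are not covered. The numerical work of Ref. [3] used a finite bandwidth and the $q$-dependent damping of a conserved density, and sharp bounds for that variant remain to be found.

## VII. Appendix

### A. The valley operator

Extend sequences to negative indices by $\psi_{-n-1}=\psi_n$, and define for $j\ge1$

$$(D_j\psi)_n=\psi_{n+j}+\psi_{n-j}-2\psi_n\mathbf 1_{j\le n},\qquad \|D_j\|\le4 .$$

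Then

$$L=d-\lambda\sum_{j\ge1}w_jD_j,\qquad d_n=2n+1+\lambda\sum_{|j|\le n}b_j .$$

With $m=2\alpha(1-\cos q_z)$ we have

$$U(y)=\Big\langle\frac1{\kappa^2+m+y}\Big\rangle_{q_z},\qquad U(y)-U(y+8)=\Big\langle\frac8{(\kappa^2+m+y)(\kappa^2+m+y+8)}\Big\rangle_{q_z}.\tag{8}$$

Hence $w_j$ is positive, decreasing, convex and summable for $j\ge0$, and $d_n$ is increasing and concave.

The operator $L$ has compact resolvent and negative off-diagonal elements. By the Perron–Frobenius theorem its lowest eigenvalue $E$ is simple, with a positive normalised eigenvector $\psi$. Since $\sum d_n^2\psi_n^2<\infty$, this eigenvector is summable.

For large $x$ we have $E\ge1-4\lambda\sum_{j\ge1}w_j>0$, so $T_p$ is finite. For small $x$ take the trial sequence $1/(2n+1)$, cut off at $n=1/x$, and let $S$ be its sum. The form of Eq. (4) is at most $c_1S-c_2S^2$, with $c_1,c_2>0$ independent of $x$. Since $S\to\infty$ as $x\to0$, $T_p$ is positive.

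We use two facts about both $Q$ and $L$.

(i) If the form takes a negative value at $T$, then $T_c>T$. This follows from continuity in $x$ for a fixed trial function.

(ii) At $T_c$ the infimum of the form over unit vectors is at most zero. Indeed, the diagonal part decreases with $x$, and the remainder is norm-continuous in $x$. For $Q$, first subtract from the pairing kernel the constant $1/(\kappa^2+|j|x)$, which does not act on anisotropic states. What remains is $O(j^{-2})$.

### B. Convexity of the eigenvector

Let $\mathcal C$ be the closed cone of non-negative, non-increasing, convex sequences in $\ell^2$. We show that $\psi\in\mathcal C$.

Put $H=\sum_{j\ge1}w_jD_j+\sum_{j\in\mathbb Z}w_j$. Then $Hf=w*f+\gamma f$, where the convolution is over $\mathbb Z$ and $\gamma_n=2\sum_{j>n}w_j$.

Let $f\in\mathcal C$, write $\delta^2$ for the second difference, and set $a_l=(\delta^2f)_l\ge0$ for $l\ge1$. Then $\sum_{l>n}a_l=f_n-f_{n+1}$, and $(\delta^2f)_0=(\delta^2f)_{-1}=-\sum_{l\ge1}a_l$. For $n\ge1$ it follows that

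$$\delta^2(w*f)_n=\sum_{l\ge1}a_l\,[w_{n-l}+w_{n+l+1}-w_n-w_{n+1}]\ge-(w_n+w_{n+1})(f_n-f_{n+1}),$$

because the bracket is non-negative for $l\le n$ by convexity of $w$. Since $\gamma$ and $f$ are non-negative and convex,

$$\delta^2(\gamma f)_n\ge2w_{n+1}(f_n-f_{n+1})+2w_n(f_{n-1}-f_n)\ge2(w_n+w_{n+1})(f_n-f_{n+1}).$$

So $Hf$ is convex. It tends to zero, and therefore lies in $\mathcal C$.

Multiplication by $e^{-\tau d_n}$, which is decreasing and convex for $\tau>0$, also preserves $\mathcal C$. By the Trotter product formula, so does $e^{-\tau L}$. Applying $e^{-\tau(L-E)}$ to $(1,0,0,\dots)$ and letting $\tau\to\infty$ gives $\psi\in\mathcal C$. Consequently

$$(D_j\psi)_n\ge0\qquad\text{for all }j\ge1,\ n\ge0,\tag{9}$$

by convexity when $j\le n$ and by positivity when $j>n$.

### C. Proof of Result 3

Define

$$B_0=\sum_{n\ge0}\psi_n^2,\qquad B_j=2\sum_{n\ge j}\psi_n^2\ \ (j\ge1),\qquad C_j=\sum_{n\in\mathbb Z}\psi_n\psi_{n+j}.$$

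For $j\ge1$ put $P_j=\langle\psi,D_j\psi\rangle=C_j-B_j\ge0$ and $A_j=B_j+P_j/p$, and put $A_0=B_0$. Then

$$E=\sum_n(2n+1)\psi_n^2+\lambda J[U],\qquad J[f]=\sum_{j\ge0}A_jf(8+jx)-\frac1p\sum_{j\ge1}P_jf(jx).\tag{10}$$

The extended sequence $\psi$ is a positive superposition of indicators of concentric intervals, so $C_j$ is non-increasing. Also $A_j\ge C_j/p$, where for $j=0$ we use $p\ge2$. Hence

$$A_j\ge P_i/p\qquad\text{for }i\ge\max(j,1).\tag{11}$$

Write $8=(r+\theta)x$ with $r$ an integer and $0\le\theta<1$. Let $f(y)=U(y)/(y+c)$ with $c>0$. This function is positive and convex. Using $j+\theta=(1-\theta)j+\theta(j+1)$, the first sum in $J[(y-rx)f]$ equals

$$x\sum_{i\ge1}i\Big[(1-\theta)A_i\,f\big((r+i+\theta)x\big)+\theta A_{i-1}\,f\big((r+i-1+\theta)x\big)\Big].$$

By Eq. (11) and convexity, this is at least $(x/p)\sum_{i\ge1}iP_{r+i}f((r+i)x)$. That expression is the positive part of the sum subtracted in $J[(y-rx)f]$. Thus $J[(y-rx)f]\ge0$, which gives

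$$J[U]\ge(rx+c)\,J[f].$$

If $E\le0$, Eq. (10) gives $J[U]<0$, and so $J[f]<0$ for every $c>0$. Now

$$-\partial_\alpha U=\frac{2U}{y+\kappa^2+4\alpha},\qquad-\partial_{\kappa^2}U=\frac{U}{2(y+\kappa^2)}+\frac{U}{2(y+\kappa^2+4\alpha)}.$$

These are $O(y^{-2})$, so they perturb $L$ by bounded operators. The Hellmann–Feynman theorem gives $\partial E=\lambda J[\partial U]>0$ whenever $E\le0$.

By (ii), $E\le0$ at $T_p(\kappa,\alpha)$. Lowering $\alpha$ or $\kappa$ at this temperature makes $E$ negative and keeps it negative. Result 3 follows from (i).

### D. Comparison for a pair of Fermi-surface points

Let $G$ be a group of lattice symmetries and $\rho$ a non-trivial real irreducible representation of dimension $d_\rho$. By Schur's lemma it suffices to treat vector-valued $h$ with $h(R\mathbf k)=\rho(R)h(\mathbf k)$, summing $Q$ over components.

Symmetrise $Q$ in $\mathbf k$ and $\mathbf k'$, replace $\mathbf k'$ by $R\mathbf k'$, and average over $R\in G$. We denote this average by a bar. Then $Q$ is the mean over $\mathbf k,\mathbf k',\mathbf q_0$ of

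$$\mathcal Q=\sum_n\Big[2n+1+\lambda\sum_{|j|\le n}X_j\Big]\frac{|h_n|^2+|h_n'|^2}2-\lambda\sum_{n,l}h_n\cdot(M_{n-l}+M_{n+l+1})h_l' .$$

Here $h=h(\mathbf k)$, $h'=h(\mathbf k')$, and

$$X_j=\overline{\varphi_j(\Delta_R)},\qquad M_j=\overline{\varphi_j(\Delta_R)\rho(R)},$$

$$\Delta_R=\Delta(\mathbf k-\mathbf q_0-R\mathbf k'),\qquad \varphi_j(y)=\frac1{\kappa^2+|j|x+y}.$$

For any bounded positive sequence $\psi$ we have $2|h_n||h_l'|\le|h_n|^2\psi_l/\psi_n+|h_l'|^2\psi_n/\psi_l$. Therefore

$$\mathcal Q\ge\sum_nV_n\frac{|h_n|^2+|h_n'|^2}{2\psi_n},\tag{12}$$

$$V_n=\Big[2n+1+\lambda\sum_{|j|\le n}(X_j-\|M_j\|)\Big]\psi_n-\lambda\sum_{j\ge1}\|M_j\|(D_j\psi)_n .$$

Suppose that for some $m\ge0$ independent of $j$,

$$X_j-\|M_j\|\ge\varphi_j(m+8),\qquad\|M_j\|\le W_j/p,\qquad W_j\equiv\varphi_j(m)-\varphi_j(m+8).\tag{13}$$

If $\psi$ obeys Eq. (9), then $V\ge L^{(m)}\psi$ componentwise, where $L^{(m)}$ is the operator (4) with $\alpha=0$ and $\kappa^2$ replaced by $\kappa^2+m$.

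If $T>T_p(\kappa,0)$, Result 3 shows that $L^{(m)}\ge0$. Choosing $\psi$ to be its lowest eigenvector then gives $\mathcal Q\ge0$. Hence:

*If Eq. (13) holds for all $\mathbf k,\mathbf k',\mathbf q_0$, with $m$ allowed to depend on them, then $T_c\le T_p(\kappa,0)$.*

The same inequality compares different values of $p$. Let $p'\ge p$ and $x'=x\sqrt{p/p'}$. By Eq. (8), $y^2[U(y)-U(y+8)]$ is increasing, so $w_j'\le w_j$. Also $b_j'\ge b_j$. If $L\ge0$, its lowest eigenvector satisfies $L'\psi\ge L\psi\ge0$, and the scalar form of Eq. (12) gives $L'\ge0$. Thus

$$T_{p'}(\kappa,\alpha)\le\sqrt{p/p'}\;T_p(\kappa,\alpha).\tag{14}$$

From now on we drop the index $j$. For unit vectors $v,v'$ put $\eta_R=v\cdot\rho(R)v'$. Then $|\eta_R|\le1$, $\overline\eta=0$ and $\overline{\eta^2}=1/d_\rho$. Writing sd for the standard deviation over $G$, we obtain

$$X-v\cdot Mv'=\overline{(1-\eta_R)\varphi(\Delta_R)},\qquad\|M\|\le\mathrm{sd}[\varphi(\Delta_R)]/\sqrt{d_\rho}.\tag{15}$$

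The weights $1-\eta_R$ are non-negative and have mean one.

### E. Tetragonal upper bounds

If all $\Delta_R$ lie in $[m,m+8]$, Eq. (15) gives Eq. (13) with $p=2\sqrt{d_\rho}$.

*General bands.* The tetragonal group is generated by mirrors, so every anisotropic multiplet has a component that is odd under some mirror. Take $G$ to consist of this mirror and the identity. A mirror changes at most two of the three terms of $\Delta$, and each term lies in $[0,4]$. So Eq. (13) holds with $m=\min_R\Delta_R$ and $p=2$, and $T_c\le T_2(\kappa,0)$.

*Layered bands.* Take $G=C_{4v}$ and $m=2\alpha[1-\cos(k_z-k_z'-q_{0z})]$. All $\Delta_R$ lie in $[m,m+8]$. This gives $p=2$ for $d_{x^2-y^2}$ and $p=\sqrt8$ for $p_{x,y}$.

The other two states are odd under both axis mirrors. Since $\varphi$ is a positive superposition of exponentials, it suffices to bound $M$ for $\varphi(y)=e^{-\xi y}$. The signed average over the axis mirrors then factorises over coordinates. With $z=e^{-4\xi}$,

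$$|M|\le e^{-\xi m}\Big(\frac{1-z}2\Big)^2\le\frac{e^{-\xi m}(1-z^2)}4=\frac W4,\tag{16}$$

so $p=\sqrt8$ applies to these states too.

Now use a single $\psi$ in Eq. (12), namely the lowest eigenvector of $L$ at $(p,\kappa,\alpha)$. Because $\mu$ is uniform in $k_z$, Eq. (8) shows that averaging $L^{(m)}$ over either $\mathbf k$ or $\mathbf k'$ gives $L$. Hence $Q\ge E\|h\|^2$ and $T_c\le T_p(\kappa,\alpha)$. With Eq. (14), this proves the upper bounds in Result 1.

### F. Cubic upper bound

Let $G=O_h$, the group of 48 signed permutations, and let $m=\min_R\Delta_R$. Absorb $\mathbf q_0$ into $\mathbf k$. We prove Eq. (13) with $p=3$. The values $\Delta_R$ can now span an interval of length 12, so the argument of Sec. E does not apply.

*First inequality.* Let $\mathbf s=(\sin k_i)$, and let $\mathbf c$ be the part of $(\cos k_i)$ orthogonal to $(1,1,1)$. Define $\mathbf s',\mathbf c'$ likewise from $\mathbf k'$. If $\pi_R$ is the permutation contained in $R$, then

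$$\Delta_R=\overline\Delta-2\,\mathbf c\cdot\pi_R\mathbf c'-2\,\mathbf s\cdot R\mathbf s' .\tag{17}$$

The last two terms are matrix elements of $E_g$ and $T_{1u}$. We also have

$$|\mathbf c|^2+|\mathbf s|^2\le3,\qquad3|\mathbf c|^2+2|\mathbf s|^2=6-2\sum_{i<j}\cos k_i\cos k_j\le8.\tag{18}$$

The last bound holds because the sum is multilinear in the cosines and is at least $-1$ when each is $\pm1$.

Equation (17) gives $\overline\Delta-m\le2|\mathbf c||\mathbf c'|+2|\mathbf s||\mathbf s'|$. By Schur orthogonality, $|\overline{\eta\Delta}|$ is at most $|\mathbf c||\mathbf c'|$ for $E_g$, at most $\frac23|\mathbf s||\mathbf s'|$ for $T_{1u}$, and zero otherwise. So

$$\overline{(1-\eta)\Delta}-m\le\begin{cases}3|\mathbf c||\mathbf c'|+2|\mathbf s||\mathbf s'|,&\rho=E_g,\\[2pt] \frac83\big(|\mathbf c||\mathbf c'|+|\mathbf s||\mathbf s'|\big),&\text{otherwise.}\end{cases}$$

Both expressions are at most 8, by Eq. (18) and the Cauchy–Schwarz inequality. Jensen's inequality applied to Eq. (15) now gives $X-\|M\|\ge\varphi(m+8)$.

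*Second inequality.* The nine non-trivial representations fall into four cases.

1. **$T_{1g},T_{2g},T_{1u},T_{2u}$.** By Eqs. (17) and (18),
$$\mathrm{sd}[\Delta]^2=2|\mathbf c|^2|\mathbf c'|^2+\tfrac43|\mathbf s|^2|\mathbf s'|^2\le\tfrac{16}3|\mathbf c'|^2+4|\mathbf s'|^2\le16 .$$
Let $\sigma=|\varphi'(m+8)|$. Let $\tilde\varphi$ equal $\varphi$ above $m+8$, and equal the tangent to $\varphi$ at $m+8$ below that point. Then $\tilde\varphi$ has Lipschitz constant $\sigma$, and $0\le\varphi-\tilde\varphi\le W-8\sigma$ on $[m,\infty)$. Therefore $\mathrm{sd}[\varphi(\Delta)]\le4\sigma+(W-8\sigma)/2=W/2$. Equation (15) gives $\|M\|\le W/(2\sqrt3)<W/3$.

2. **$A_{1u},A_{2u},E_u$.** All three axis mirrors act as $-1$. The factorisation used in Eq. (16), now with three factors, gives $\|M\|\le W/8$.

3. **$E_g$.** The axis mirrors act trivially. Let $\varphi_\pi$ be the average of $\varphi(\Delta_R)$ over the eight $R$ with permutation $\pi$. An even and an odd permutation differ by a diagonal mirror, which changes $\Delta$ by at most 8. Since $\varphi$ is convex and decreasing,
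$$|\varphi_\pi-\varphi_{\pi'}|\le W\qquad(\pi\text{ even},\ \pi'\text{ odd}).\tag{19}$$
The three permutations of either parity, with values $a_1,a_2,a_3$ of $\varphi_\pi$, contribute to $M$ a matrix of norm
$$\tfrac16\big|a_1+a_2e^{2\pi i/3}+a_3e^{4\pi i/3}\big|\le\tfrac16(\max a-\min a).$$
Pairing the maximum of each parity with the minimum of the other, Eq. (19) shows that the two ranges add up to at most $2W$. Hence $\|M\|\le W/3$.

4. **$A_{2g}$.** Here $6M=\sum_{\rm even}\varphi_\pi-\sum_{\rm odd}\varphi_\pi$. It again suffices to take $\varphi=e^{-\xi y}$. Then $\varphi_\pi=\prod_iK_{i\pi(i)}$ for a positive $3\times3$ matrix $K$, so the three even terms and the three odd terms have the same product. Some even term is therefore no larger than some odd term. Applying Eq. (19) to the other two pairs gives $6M\le2W$. The same argument gives $-6M\le2W$.

Section D now yields $T_c\le T_3(\kappa,0)$. The inequality in Eq. (6) is a case of Eq. (14).

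### G. Sharpness and the constants in Eq. (7)

The optima are approached within the dispersion used in Ref. [3],

$$\epsilon_{\mathbf k}=-2t(c_x+c_y+\alpha_tc_z)-4t'(c_xc_y+\alpha_tc_xc_z+\alpha_tc_yc_z),\qquad c_i=\cos k_i ,$$

if one takes $t'>t/2>0$ and lets the band fill up at fixed $\lambda$. The dispersion is multilinear in the $c_i$, so its maxima can be read off at $c_i=\pm1$. The measure $\mu$ converges to equal weights on:

- the two lines $(\pi,0,k_z)$ and $(0,\pi,k_z)$, if $\alpha_t=0$;
- the two points $(\pi,0,\pi)$ and $(0,\pi,\pi)$, if $0<\alpha_t<1$;
- those two points and $(\pi,\pi,0)$, if $\alpha_t=1$.

Take $\mathbf q_0=0$ and $h_n=f_n(c_y-c_x)$, with $f$ finitely supported. The kernels are continuous, so $Q[h]$ tends to a positive multiple of $\langle f,Lf\rangle$. The parameters $(p,\alpha)$ of $L$ in the three cases are $(2,\alpha)$, $(2,0)$ and $(3,0)$. At any temperature where $L$ has a negative eigenvalue, $Q$ therefore takes a negative value for sufficiently small pockets. This completes Results 1 and 2.

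For the upper bound in Eq. (7), Result 3 allows us to take $\kappa$ small. At $p=2$, $\alpha=0$, $\kappa\to0$ and $x=16/3$,

$$8b_0=1,\qquad 8b_1=\tfrac35,\qquad 8w_j=\frac9{4j(2j+3)},\qquad \sum_{j\ge1}8w_j=2-\tfrac32\ln2 .$$

Take $\psi=(1,0.35,0.35,\dots)$, which obeys Eq. (9). We claim that

$$8\psi_n\sum_{|j|\le n}b_j>8\sum_{j\ge1}w_j(D_j\psi)_n .$$

For $n=0$ this reads $1>0.964\ldots$, and for $n=1$ it reads $0.77>0.754\ldots$. For larger $n$ the left side increases and the right side decreases. The inequality persists for small $\kappa$. It then persists for all larger $x$, since $xb_j$ increases and $xw_j$ decreases with $x$ for $j\geq 1$, and $xb_0$ increases. Equation (12) gives $L\ge0$ for every $\lambda$.

For the lower bound take $x=3.6$, $\kappa\to0$ and $f=(1,0.3,0,\dots)$. The coefficient of $\lambda$ in $8\langle f,Lf\rangle$ is

$$0.234-0.6\times1.059+0.09\times3.754\simeq-0.06 .$$

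So $T_2>3.6\,T_{DF}/2\pi>0.57\,T_{DF}$ for large $\lambda$ and small $\kappa$.

### H. Proof of Result 4

For $h$ independent of $k_z$, the form $Q_{\kappa,\alpha}[h]$ is the $q_z$-average of $Q_{\kappa',0}[h]$, with $\kappa'^2=\kappa^2+2\alpha(1-\cos q_z)$. If the average is negative, so is one of its terms. This proves (a). An analogous averaging over phonon frequencies appears in Ref. [10].

For (b), put $a=\kappa^2+|j|x+\Delta$, with $\Delta$ evaluated in the plane. By Eq. (8), turning on $\alpha$ lowers the $q_z$-averaged kernel $u_j$ by an amount $\delta u_j$ with

$$\frac{2\alpha}{a(a+4\alpha)}\le\delta u_j\le\frac{2\alpha}{a^2}.$$

The terms with $j\ne0$ therefore change $Q$ by at most

$$4\lambda\sum_{j\ge1}\frac{2\alpha}{(jx)^2}\,\|h\|^2=\frac{4\pi^2\lambda\alpha}{3x^2}\|h\|^2 .$$

The $j=0$ part of $Q$ is $\frac\lambda2\sum_n\iint d\mu\,d\mu'\,u_0\,(h_n-h_n')^2$. Let $\epsilon^2=\kappa^2+\alpha$. For points within arc length $\epsilon$ of each other, $\Delta\le\epsilon^2$, so $\delta u_0\ge\alpha/(5\epsilon^4)$.

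By symmetry, $h_n$ has zero mean with respect to the arc length $\ell$. Expanding it in a Fourier series gives, for small $\epsilon$,

$$\int d\ell\int_{|s|\le\epsilon}ds\,[h_n(\ell+s)-h_n(\ell)]^2\ge c'\epsilon^3\int d\ell\,h_n^2 .$$

The measures $d\mu$ and $d\ell$ are comparable. Hence, with $c>0$ depending only on the band,

$$Q_{\kappa,\alpha}[h]\le Q_{\kappa,0}[h]-\lambda\alpha\Big(\frac c\epsilon-\frac{4\pi^2}{3x^2}\Big)\|h\|^2 .\tag{20}$$

It remains to bound $T_c(\kappa,0)$ from below. Take $h_n=\delta_{n0}f$, where $f$ is a trigonometric polynomial of the given symmetry that does not vanish identically on the Fermi surface. Then

$$Q_{\kappa,0}=\|f\|^2+\frac\lambda2\iint d\mu\,d\mu'\,(u_0+u_1)(f-f')^2-\lambda\iint d\mu\,d\mu'\,u_1f^2 .$$

The middle term is bounded uniformly in $\kappa$ and $x$, because $(f-f')^2/\Delta$ is bounded. The last integral diverges as $\kappa^2+x\to0$. So $T_c(\kappa,0)$ stays above a positive constant for all small $\kappa$.

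At $T=T_c(\kappa,0)$ the bracket in Eq. (20) is therefore positive once $\epsilon$ is small enough. By (ii), $Q_{\kappa,\alpha}$ takes a negative value at this temperature, and (i) gives $T_c(\kappa,\alpha)>T_c(\kappa,0)$.
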